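# A short proof of global regularity for radial viscous shallow-water flow with transported entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Huang proved that the compressible Navier–Stokes equations with shallow-water viscosity and transported entropy have global classical solutions in a ball for large radial data, when $N=2$, $\gamma>1$ or $N=3$, $1<\gamma<3$. We give a short, self-contained proof that treats both dimensions at once. The a priori estimate uses one Hardy inequality, the two energy identities and one maximum principle. The proof does not need their hypothesis on the initial entropy at the origin, and one extra paragraph gives the endpoint $N=\gamma=3$.

## 1. Introduction

### 1.1 The theorem

Let $\Omega=B_R\subset\mathbb R^N$ with $N\in\{2,3\}$. We consider

$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad s_t+\mathbf u\cdot\nabla s=0,\qquad P=\rho^\gamma e^s,\\
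\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla P=2\operatorname{div}(\rho\,\mathcal D\mathbf u),\qquad \mathbf u|_{\partial\Omega}=0,
\end{gathered}\tag{1}
$$

where $\mathcal D\mathbf u$ is the symmetric gradient. All data and solutions are *radial*: $\rho$ and $s$ depend on $x$ only through $r=|x|$, and $\mathbf u=u(r,t)\,x/r$. On a time interval $I$ we write $L^qH^k=L^q(I;H^k(\Omega))$ and $CH^k=C(I;H^k(\Omega))$.

We call a solution with $\rho>0$ *strong* on $[0,T]$ if

$$
\log\rho,\ s\in CH^3,\qquad \mathbf u\in X_T:=L^\infty W^{1,\infty}\cap L^1H^4\cap L^2H^3\cap H^1(0,T;H^1_0).
$$

We also use two lists of regularity properties:

$$
\begin{gathered}
\rho,s\in CH^3,\qquad \rho_t,s_t\in CH^2,\qquad \rho_{tt},s_{tt}\in L^\infty L^2\cap L^2H^1,\\
\mathbf u\in C(H^3\cap H_0^1)\cap L^2H^4,\qquad \mathbf u_t\in L^\infty H^1_0\cap L^2H^2,\qquad \mathbf u_{tt}\in L^2L^2;
\end{gathered}\tag{R1}
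$$

$$
\mathbf u\in L^\infty H^4,\qquad \mathbf u_t\in L^\infty H^2,\qquad \mathbf u_{tt}\in L^\infty L^2\cap L^2H^1.\tag{R2}
$$

A *global classical solution* in the sense of Gu and Huang [GH] has $\rho>0$ and satisfies (R1) on $[0,T]$ and (R2) on $[\tau,T]$, for all $0<\tau<T$. Every such solution is strong.

**Theorem 1.** *Let $N=2$, $\gamma>1$, or $N=3$, $1<\gamma\le3$. Let $(\rho_0,\mathbf u_0,s_0)\in H^3(\Omega)$ be radial, with $\inf\rho_0>0$ and $\mathbf u_0|_{\partial\Omega}=0$.*

*(a) Problem (1) has a unique radial solution with these data that is strong on every $[0,T]$. On $\Omega\times[0,T]$,*

$$
C(T)^{-1}\le\rho\le C(T),\qquad \inf s_0\le s\le\sup s_0,
$$

*where $C(T)$ depends on $T$ and the data.*

*(b) The solution satisfies (R1) and (R2) on $[\tau,T]$ for all $0<\tau<T$. It satisfies (R1) on $[0,T]$ if and only if*

$$
2\operatorname{div}(\rho_0\mathcal D\mathbf u_0)=\nabla(\rho_0^\gamma e^{s_0})\quad\text{on }\partial\Omega.\tag{C}
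$$

This contains the main result of [GH], Theorems 1.1 and 1.2 there. The usual compatibility condition (C) is not written in those statements, but their solution class forces it, so they must be read as including it. It is not automatic: it fails for $\mathbf u_0=0$, $s_0=1$, $\rho_0=1+|x|^2$. Theorem 1 covers such data too, and only the regularity at $t=0$ is affected.

### 1.2 Previous work

For constant entropy, Huang, Meng and Zhang [HMZ] treated the disc with $\gamma\ge3/2$. Chen, Zhang and Zhu [CZZ] independently treated the whole space for $N=2$, $\gamma>1$ and for $N=3$, $1<\gamma<3$. Gu and Huang [GH] obtained these two ranges for (1), under the additional hypothesis

$$
\frac{\partial_rs_0}{\rho_0r^{N-1}}\in L^\infty.\tag{2}
$$

To my knowledge theirs is the only proof with variable entropy. It uses the effective velocity $w=u+2\partial_r\log\rho$ and has five stages:

1. the energy inequality and the Bresch–Desjardins (BD) entropy inequality;
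2. an upper bound for $\rho$, from $L^4$ estimates if $N=2$ and from a weighted $L^{2n}$ bootstrap if $N=3$;
3. bounds for $u$ and $w$, from further $L^{2n}$ estimates with $n\to\infty$;
4. a lower bound for $\rho$, in Lagrangian coordinates;
5. five successive higher-order energy estimates.

Local existence is stated there without proof.

Two later papers on isentropic flow use comparison arguments for the pair $(u,w)$. Huang and Li [HL], for superlinear viscosities, apply them after bounding $\rho$ from above by moment estimates. Huang, Lei and Meng [HLM] treat the disc with swirl, and state the compatibility condition explicitly. For the symmetric stress they first bound $u$ and $w$ from below. They then bound $\rho$ from above using the enclosed mass, and then bound $u$ and $w$ from above. Their higher-order estimates follow [HMZ].

### 1.3 What is new

- **Stages 2–4 become one maximum principle.** The radial Laplacian contains the damping term $-(N-1)u/r^2$. The BD bound alone shows that this term dominates the pressure force near the origin. So $|u|$ and $|w|$ can be bounded before $\rho$ is. This bounds $\partial_r\log\rho$, which gives both density bounds at once. No higher moments are needed.
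- **One inequality gives all the weighted estimates.** A power of the enclosed mass is Lipschitz in $r$. This controls both $\partial_rs$ and the growth of $\rho$ at the origin, in both dimensions.
- **Stage 5 becomes a linear Gronwall argument.** In the variable $\log\rho$, the momentum equation is a heat equation with constant coefficients. The same estimates then give local existence and continuation.

The theorem is also stronger. It includes $N=\gamma=3$. It omits (2), which for $N=3$ excludes data as simple as $s_0=1+|x|^2$.

The effective velocity and its energy identity come from [BD, BDL]. Its damped transport equation was used by Haspot [H] in one dimension. From [GH] I take the idea of closing the BD estimate by Gronwall's inequality, using that $s$ is a fixed function of the enclosed mass. Section 3 follows the classical iteration and continuation scheme described in [M]. The only results used without proof are textbook inequalities and linear theory, stated where they are needed.

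### 1.4 Structure of the proof

Put $\ell=\log\rho$ and

$$
Q(t)=\|(\ell,s)(t)\|_{W^{1,\infty}}+\|\mathbf u(t)\|_{L^\infty}.
$$

Under the hypotheses of Theorem 1 we prove two statements.

**Proposition 2 (local theory).** *There is a unique maximal strong solution, defined on some interval $[0,T^*)$. It satisfies Theorem 1(b) for $T<T^*$, and $\mathbf u_t\in C((0,T^*);H^1_0)$. If $T^*<\infty$, then $Q$ is unbounded on $[0,T^*)$.*

**Proposition 3 (a priori bound).** *For every finite $T\le T^*$, $Q$ is bounded on $[0,T)$.*

Together they give $T^*=\infty$ and the bounds on $\rho$. The bounds on $s$ hold because $s$ is constant along particle paths. This proves Theorem 1.

## 2. The a priori bound

We prove Proposition 3. In this section $C$ depends on $T$, $N$, $R$, $\gamma$ and the data, but not on $t<T$. Integrals without limits are over $\Omega$. The total mass is conserved, and $|s|\le C$. Set

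$$
m=N-1,\qquad D=\partial_t+u\partial_r,\qquad w=u+2\ell_r,\qquad a=\tfrac\gamma2\rho^{\gamma-1}e^s,\qquad b=\tfrac2\gamma s_r .
$$

The functions $u,w,a,b$ are continuous on $[0,R]\times[0,T)$, and $u=0$ at $r=0$ and $r=R$. For $r,t>0$, the derivatives $u_t,u_{rr},\ell_{rr},\ell_{rt}$ are continuous, by Proposition 2 and the one-dimensional Sobolev embedding. So the following equations hold pointwise there.

Since $P_r/\rho=a(w-u+b)$, the momentum equation reads

$$
Du=2u_{rr}+2\Big(\frac mr+\ell_r\Big)u_r-\frac{2m}{r^2}\,u-a(w-u+b).\tag{3}
$$

The continuity equation is $D\ell=-(u_r+mu/r)$. Differentiating it gives $D\ell_r=-(u_r+mu/r)_r-u_r\ell_r$. Adding twice this to (3), we obtain

$$
Dw=-P_r/\rho=-a(w-u+b).\tag{4}
$$

### Step 1. The enclosed mass

Let $p=2$ if $N=3$, and $p=2-\frac2{3\gamma}$ if $N=2$. Then $2N/3\le p\le2$ and $p<N$. Define

$$
z(r,t)=\Big(\int_0^r\rho\,\xi^m\,d\xi\Big)^{1/p},\qquad F(t)=\int\rho\,(1+\ell_r^2)\,dx .
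$$

By the fundamental theorem of calculus and Hölder's inequality,

$$
pz^{p-1}z_r=\rho r^m=\int_0^r\Big(\ell_r+\frac m\xi\Big)\rho\,\xi^m\,d\xi\le z^{p-1}\Big(\int_0^R\Big|\ell_r+\frac m\xi\Big|^p\rho\,\xi^m\,d\xi\Big)^{1/p}.\tag{5}
$$

Hardy's inequality states that $\|g/|x|\|_{L^p(\Omega)}\le C\|g\|_{W^{1,p}(\Omega)}$ for $1\le p<N$. Apply it to $g=\rho^{1/p}$, and then use Hölder's inequality and conservation of mass:

$$
\int\rho\,\Big|\ell_r+\frac mr\Big|^p dx\le C\int\rho\,(1+|\ell_r|^p)\,dx\le CF^{p/2}.
$$

Hence $0<z_r\le CF^{1/2}$ for $r>0$.

The continuity equation gives $Dz=0$, and also $Ds=0$. Therefore $s=\Sigma(z)$, where $\Sigma=s_0\circ z_0^{-1}$ and $z_0=z(\cdot,0)$.

The function $\Sigma$ is Lipschitz. Indeed, $s_0\in H^3\subset C^{1,1/2}(\overline\Omega)$ is radial, so $s_0'(0)=0$ and $|s_0'|\le Cr^{1/2}$. Since $\rho_0$ is bounded above and below, the first equality in (5) gives $z_0'\ge C^{-1}r^{N/p-1}$. As $N/p-1\le\frac12$, the quotient $s_0'/z_0'$ is bounded. We conclude that

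$$
z_r+|s_r|\le CF^{1/2}.\tag{6}
$$

### Step 2. The two energies

From $DP=-\gamma P\operatorname{div}\mathbf u$ we get $\frac d{dt}\int P\,dx=(\gamma-1)\int uP_r\,dx$. Multiply the momentum equation in (1) by $\mathbf u$, multiply (4) by $\rho w$, and integrate:

$$
\frac d{dt}\int\Big(\frac{\rho u^2}2+\frac P{\gamma-1}\Big)dx=-2\int\rho|\nabla\mathbf u|^2dx,
$$

$$
\frac d{dt}\int\Big(\frac{\rho w^2}2+\frac P{\gamma-1}\Big)dx=-2\int P\ell_r(\gamma\ell_r+s_r)\,dx\le-\int P\ell_r^2\,dx+\int Ps_r^2\,dx.
$$

The first identity bounds $\int P\,dx$. By (6), it follows that $\int Ps_r^2\,dx\le CF$. Since $\ell_r^2\le(u^2+w^2)/2$, adding the two relations and integrating gives $F(t)\le C+C\int_0^tF$. By Gronwall's inequality,

$$
\sup_{t<T}\Big(F+\int P\,dx\Big)+\int_0^T\!\!\int\big(\rho|\nabla\mathbf u|^2+P\ell_r^2\big)\,dx\,dt\le C.\tag{7}
$$

Now (6) gives $z_r\le C$, so $z\le Cr$. Using (6) again and the first equality in (5),

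$$
|b|\le C,\qquad \rho\le Cr^{p-N}.\tag{8}
$$

Thus $a\le Cr^{-(N-p)(\gamma-1)}$. Unless $N=\gamma=3$, we have $(N-p)(\gamma-1)<2$. So there is a constant $\lambda>0$ such that

$$
4a<\lambda+\frac{2m}{r^2}\qquad\text{on }(0,R]\times[0,T).\tag{9}
$$

For $N=\gamma=3$ we prove (9) at the end of this section.

### Step 3. The maximum principle

Fix $A>\max\{\|u(0)\|_{L^\infty},\|w(0)\|_{L^\infty},\sup|b|\}$. We claim that $|u|<Ae^{\lambda t}$ for all $t<T$.

Suppose not. Let $t_1>0$ be the first time at which equality holds, say at $r_1$. Then $0<r_1<R$. Put $M=Ae^{\lambda t_1}$.

Up to time $t_1$ we have $|u-b|\le2M$. Since $a>0$, integrating (4) along a particle path expresses $w$ as a weighted average of its initial value and of earlier values of $u-b$. Hence $|w|\le2M$ and $|w-u+b|\le4M$ up to time $t_1$.

Let $\varepsilon=\pm1$ be the sign of $u(r_1,t_1)$. At this point,

$$
\varepsilon u=M,\qquad u_r=0,\qquad \varepsilon u_{rr}\le0,\qquad \varepsilon u_t\ge\lambda M.
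$$

Multiplying (3) by $\varepsilon$ gives

$$
\Big(\lambda+\frac{2m}{r_1^2}\Big)M\le4aM,
$$

which contradicts (9). This proves the claim.

So $|u|\le Ae^{\lambda T}$, and the same averaging gives $|w|\le2Ae^{\lambda T}$. Therefore $|\ell_r|=|w-u|/2\le C$. At each time, $\rho$ equals its conserved mean value at some point, so $|\ell|\le C$. Together with (8), this bounds $Q$. Proposition 3 is proved in the range of [GH].

### The endpoint $N=\gamma=3$

Only (9) remains to be proved. Here $p=2$, and $r\rho\le C$ by (8). We have $(\rho^3)_t=-3\rho^3(u\ell_r+\operatorname{div}\mathbf u)$ and $|u|\le r|\nabla\mathbf u|$. Hence

$$
|(\rho^3)_t|\le C\,(r\rho)\cdot\rho^{3/2}\Big(|\ell_r|+\frac1r\Big)\cdot\rho^{1/2}|\nabla\mathbf u|.
$$

The last two factors lie in $L^2(\Omega\times(0,T))$, by (7) and Hardy's inequality for $\rho^{3/2}$. So, for all $t<T$,

$$
\rho^3(\cdot,t)\le\phi:=\rho_0^3+\int_0^T|(\rho^3)_t|\,dt\in L^1(\Omega).
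$$

By Hölder's inequality, $z^2\le Cr^2\|\phi\|_{L^1(B_r)}^{1/3}$. Thus $r\rho=2z_r\,z/r\to0$ as $r\to0$, uniformly in $t<T$. Since $r^2a\le C(r\rho)^2$, there is $r_0>0$ such that $4a<2m/r^2$ for $r<r_0$. For $r\ge r_0$ we have $a\le Cr_0^{-2}$. This gives (9), and Step 3 applies. ∎

At the endpoint, $r_0$ is determined by $T$ and the data, but the argument gives no explicit value for it.

## 3. Local theory

We prove Proposition 2. This section does not use Section 2.

For a radial field, $\mathcal D\mathbf u=\nabla\mathbf u$. Put $\eta=(\ell,s)$ and $V=(\eta,\mathbf u)$. Then (1) is equivalent to

$$
\eta_t+\mathbf u\cdot\nabla\eta=-(\operatorname{div}\mathbf u,\,0),\tag{10}
$$

$$
\mathbf u_t-2\Delta\mathbf u=f,\qquad \mathbf u|_{\partial\Omega}=0,\tag{11}
$$

with

$$
f=f(V)=(2\nabla\ell-\mathbf u)\cdot\nabla\mathbf u-e^{(\gamma-1)\ell+s}\nabla(\gamma\ell+s).
$$

Note that $f=G(V,\nabla V)$, where $G$ is smooth and $G(0)=0$.

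### 3.1 Standard tools

**Calculus.** We use the embeddings $H^1\subset L^6$ and $H^3\subset W^{1,\infty}$, and the bound $\|gh\|_{H^1}\le C\|g\|_{H^2}\|h\|_{H^1}$. We also use Moser's inequality $\|G(W)\|_{H^2}\le C(\|W\|_{L^\infty})\|W\|_{H^2}$ [M, Ch. 2].

**Transport.** Let $\mathbf v\in L^1(H^4\cap H_0^1)$, $g\in L^1H^3$ and $\eta_0\in H^3$. The equation $\eta_t+\mathbf v\cdot\nabla\eta=g$ has a unique solution $\eta\in CH^3$ with initial value $\eta_0$. This follows from [BCD, Ch. 3] by extension to $\mathbb R^N$, since the flow preserves $\Omega$. The usual energy estimates are

$$
\|\eta(t)\|_{H^3}\le\|\eta_0\|_{H^3}+C\int_0^t\big(\|\nabla\mathbf v\|_{L^\infty}\|\eta\|_{H^3}+\|\nabla\eta\|_{L^\infty}\|\mathbf v\|_{H^3}+\|g\|_{H^3}\big),\tag{12}
$$

$$
\|\eta(t)\|_{H^1}\le\|\eta_0\|_{H^1}+C\int_0^t\big(\|\nabla\mathbf v\|_{L^\infty}\|\eta\|_{H^1}+\|g\|_{H^1}\big).\tag{13}
$$

The second needs only $g\in L^1H^1$.

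**Laplace and heat equations** [E, §§6.3, 7.1]. For $h\in H^1_0$ we have $\|h\|_{H^{k+2}}\le C\|\Delta h\|_{H^k}$. The solution of $h_t-2\Delta h=g$, $h|_{\partial\Omega}=0$, $h(0)=h_0\in H_0^1$ satisfies

$$
\|h\|_{CH^1}+\|h\|_{L^2H^2}+\|h_t\|_{L^2L^2}\le C\big(\|h_0\|_{H^1}+\|g\|_{L^2L^2}\big),\tag{14}
$$

$$
\|h\|_{CL^2}+\|h\|_{L^2H^1}\le C\big(\|h_0\|_{L^2}+\|g\|_{L^2H^{-1}}\big).\tag{15}
$$

**Smoothing.** The Dirichlet semigroup $S(t)=e^{2t\Delta}$ satisfies

$$
\|S(t)g\|_{W^{1,\infty}}\le Ct^{-3/4}\|g\|_{L^6},\tag{16}
$$

$$
t^{1/3}\|S(t)g\|_{H^1}+t^{5/6}\|S(t)g\|_{H^2}\le C\|g\|_{H^1}.\tag{17}
$$

Estimate (16) follows from $\|S(t)g\|_{L^6}+t\|S(t)g\|_{W^{2,6}}\le C\|g\|_{L^6}$ [P, §7.3] and the Gagliardo–Nirenberg inequality. In (17), $g$ need not vanish on $\partial\Omega$. That estimate follows from the spectral theorem, because $H^1\subset H^{1/3}=\operatorname{Dom}((-\Delta)^{1/6})$ [LM, Ch. 1, §11].

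### 3.2 One linear and one nonlinear estimate

**Lemma 4.** *Let $\mathbf u_0\in H^3\cap H^1_0$, and let $f$ be any function in $L^2H^2\cap H^1(0,T;L^2)$. Put*

$$
Y(t)^2=\|\mathbf u_0\|_{H^3}^2+\|f(0)\|_{H^1}^2+\int_0^t\big(\|f\|_{H^2}^2+\|f_t\|_{L^2}^2\big),\qquad \mathbf u_1=2\Delta\mathbf u_0+f(0).
$$

*The solution of (11) with initial value $\mathbf u_0$ lies in $X_T$ and satisfies*

$$
\|\mathbf u(t)-\mathbf u_0\|_{W^{1,\infty}}\le C\int_0^t(t-\tau)^{-3/4}\big(\|\mathbf u_0\|_{H^3}+\|f(\tau)\|_{L^6}\big)d\tau\le Ct^{1/4}Y(t),\tag{18}
$$

$$
\|\mathbf u(t)\|_{H^3}+\|\mathbf u_t(t)\|_{H^1}\le Ct^{-1/3}Y(t),\qquad\int_0^t\|\mathbf u\|_{H^4}\le Ct^{1/6}Y(t).\tag{19}
$$

*The constant is uniform for bounded $T$. On every $[\tau,T]$ with $\tau>0$, $\mathbf u$ has the regularity in (R1) and $\mathbf u_t\in CH_0^1$. If $\mathbf u_1\in H^1_0$, this also holds for $\tau=0$.*

*Proof.* Extend $f$ in $x$ to $\mathbb R^N$ and differentiate its squared $H^1$ norm in time. This gives $f\in CH^1$ and $\|f(t)\|_{H^1}\le CY(t)$. Then (18) follows from (16) and the formula

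$$
\mathbf u(t)-\mathbf u_0=\int_0^tS(t-\tau)\big(2\Delta\mathbf u_0+f(\tau)\big)\,d\tau .
$$

Differentiating this formula gives

$$
\mathbf u_t(t)=S(t)\mathbf u_1+\int_0^tS(t-\tau)f_t(\tau)\,d\tau .
$$

Estimate the first term by (17) and the second by (14). This yields $\|\mathbf u_t(t)\|_{H^1}\le Ct^{-1/3}Y(t)$ and $\int_0^t\|\mathbf u_t\|_{H^2}\le Ct^{1/6}Y(t)$. Elliptic regularity for $2\Delta\mathbf u=\mathbf u_t-f$ completes (19).

Both terms lie in the spaces of (14) on $[\tau,T]$, and on $[0,T]$ if $\mathbf u_1\in H_0^1$. The same elliptic equation then gives $\mathbf u\in CH^3\cap L^2H^4$ there. ∎

For the nonlinear estimate, suppose that $V=(\eta,\mathbf u)$ satisfies (10) and $\|V\|_{W^{1,\infty}}\le\Lambda$. The chain rule gives $\|\partial_tf(V)\|_{L^2}\le C_\Lambda\|V_t\|_{H^1}$, and (10) gives $\|\eta_t\|_{H^1}\le C_\Lambda\|V\|_{H^2}$. With Moser's inequality, we obtain

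$$
\|f(V)\|_{H^2}+\|\partial_tf(V)\|_{L^2}\le C_\Lambda\big(\|V\|_{H^3}+\|\mathbf u_t\|_{H^1}\big).\tag{20}
$$

In particular, Lemma 4 applies to every strong solution.

### 3.3 Proof of Proposition 2

**Existence and uniqueness.** Let $\|V_0\|_{H^3}\le K$ and $T\le1$. Let $\mathcal B$ be the set of radial $\mathbf v\in X_T$ such that

$$
\mathbf v(0)=\mathbf u_0,\qquad\|\mathbf v-\mathbf u_0\|_{L^\infty W^{1,\infty}}\le1,\qquad\int_0^T\big(\|\mathbf v\|_{H^4}+\|\mathbf v\|_{H^3}^2+\|\mathbf v_t\|_{H^1}^2\big)\le1 .
$$

By weak lower semicontinuity and Fatou's lemma, $\mathcal B$ is complete for the norm $\|\cdot\|_*=\|\cdot\|_{CH^1}+\|\cdot\|_{L^2H^2}$. By Lemma 4 with $f=0$, it contains $S(t)\mathbf u_0$ when $T$ is small in terms of $K$.

Given $\mathbf v\in\mathcal B$, let $\eta$ solve (10) with velocity $\mathbf v$ and initial value $\eta_0$. Let $\Phi\mathbf v$ solve (11) with source $f(\eta,\mathbf v)$ and initial value $\mathbf u_0$. Both are radial, by orthogonal invariance and uniqueness for the linear problems.

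By (12) and Gronwall's inequality, $\|\eta\|_{CH^3}\le C_K$. By (20), $Y(T)\le C_K$. So (18) and (19) show that $\Phi$ maps $\mathcal B$ into itself when $T$ is small in terms of $K$.

Take $\mathbf v_1,\mathbf v_2\in\mathcal B$, and write $\delta$ for differences. Then

$$
\delta\eta_t+\mathbf v_1\cdot\nabla\delta\eta=-\delta\mathbf v\cdot\nabla\eta_2-(\operatorname{div}\delta\mathbf v,\,0).
$$

The $H^1$ norm of the right side is at most $C_K\|\delta\mathbf v\|_{H^2}$. So (13) gives $\|\delta\eta\|_{CH^1}\le C_K\|\delta\mathbf v\|_*$. Since $G$ is locally Lipschitz, (14) gives

$$
\|\Phi\mathbf v_1-\Phi\mathbf v_2\|_*\le C\|\delta f\|_{L^2L^2}\le C_KT^{1/2}\|(\delta\eta,\delta\mathbf v)\|_{CH^1}\le C_KT^{1/2}\|\delta\mathbf v\|_* .
$$

Thus $\Phi$ is a contraction for some $T=T(K)>0$, and its fixed point is a strong solution. The same difference estimate, on successive short intervals, shows that any two strong solutions with the same data coincide. Strong solutions on adjacent intervals can be joined, so there is a unique maximal one.

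**Continuation.** Suppose that $T^*<\infty$ and that $Q$ is bounded on $[0,T^*)$. The formula for $f$ gives $|f|\le C(1+|\nabla\mathbf u|)$. So (18) yields

$$
\|\mathbf u(t)\|_{W^{1,\infty}}\le C+C\int_0^t(t-\tau)^{-3/4}\|\mathbf u(\tau)\|_{W^{1,\infty}}\,d\tau .
$$

Multiply by $e^{-\kappa t}$ and take the supremum over $[0,T']$, where $T'<T^*$. For large $\kappa$, independent of $T'$, the integral is absorbed by the left side. Hence $\|V\|_{W^{1,\infty}}$ is bounded on $[0,T^*)$.

Now (12), (19) and Gronwall's inequality give $\|\eta(t)\|_{H^3}\le C(1+Y(t))$. By (19) and (20),

$$
\frac d{dt}Y^2\le Ct^{-2/3}(1+Y^2).
$$

So $Y$ is bounded, and there is $K$ with $\|V(t)\|_{H^3}\le K$ on $[T^*/2,T^*)$. Restarting at a time closer than $T(K)$ to $T^*$ extends the solution past $T^*$. This contradicts maximality.

**Property (R1).** Let $0<\tau<T<T^*$. Lemma 4 gives the assertions about $\mathbf u$ on $[\tau,T]$. Then (10) gives $\eta_t\in CH^2$ and

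$$
\eta_{tt}=-\mathbf u_t\cdot\nabla\eta-\mathbf u\cdot\nabla\eta_t-(\operatorname{div}\mathbf u_t,\,0)\in L^\infty L^2\cap L^2H^1 .
$$

These properties pass to $\rho=e^\ell$.

Since $\mathbf u_0$ vanishes on $\partial\Omega$, condition (C) says exactly that $\mathbf u_1\in H^1_0$. In that case we may take $\tau=0$. Conversely, suppose that (R1) holds on $[0,T]$. Then $\mathbf u_t=2\Delta\mathbf u+f$ is continuous in $H^1$ and lies in $H_0^1$ for almost every $t$. Hence $\mathbf u_1\in H^1_0$.

**Property (R2).** Put $W=(V,\nabla V)$. Away from $t=0$, (R1) gives

$$
W\in CH^2,\qquad W_t\in L^\infty L^2\cap L^2L^6,\qquad W_{tt}\in L^2H^{-1}.
$$

It follows that

$$
f_{tt}=G''(W)[W_t,W_t]+G'(W)W_{tt}\in L^2H^{-1}.
$$

Indeed, the first term lies in $L^2L^{3/2}\subset L^2H^{-1}$. For the second, multiplication by an $H^2$ function is bounded on $H_0^1$, and hence on $H^{-1}$.

Let $\chi(t)$ be smooth, zero near $t=0$ and equal to one for $t\ge\tau$. Then $\chi\mathbf u_t$ solves the Dirichlet heat equation with source $\chi f_t+\chi'\mathbf u_t\in H^1(0,T;H^{-1})$. Applying (15) to its difference quotients in time gives $\mathbf u_{tt}\in L^\infty L^2\cap L^2H^1$ on $[\tau,T]$.

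Finally, apply elliptic regularity to $2\Delta\mathbf u_t=\mathbf u_{tt}-f_t$ and then to $2\Delta\mathbf u=\mathbf u_t-f$. This gives $\mathbf u_t\in L^\infty H^2$ and $\mathbf u\in L^\infty H^4$ on $[\tau,T]$. Proposition 2 is proved, and with it Theorem 1. ∎

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BD] D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, *Comm. Math. Phys.* 238 (2003), 211–223.

[BDL] D. Bresch, B. Desjardins, C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, *Comm. Partial Differential Equations* 28 (2003), 843–868.

[CZZ] G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the degenerate compressible Navier–Stokes equations with large initial data of spherical symmetry, arXiv:2512.18545.

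[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[GH] Y. Gu, X. Huang, Global spherically symmetric classical solutions for arbitrary large initial data of the multi-dimensional non-isentropic compressible Navier–Stokes equations, arXiv:2512.24799.

[H] B. Haspot, Existence of global strong solution for the compressible Navier–Stokes equations with degenerate viscosity coefficients in 1D, *Math. Nachr.* 291 (2018), 2188–2203.

[HL] X. Huang, B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier–Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.

[HLM] X. Huang, M. Lei, W. Meng, Global existence and large-time behavior of classical axisymmetric solutions to the two-dimensional viscous Saint-Venant equations and related models, arXiv:2611.29974.

[HMZ] X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier–Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

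[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
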